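\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\hh}{{\underline{h}}}
\newcommand{\ww}{{\underline{w}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[A short proof of Kuca's bounds]{A short proof of Kuca's bounds in the polynomial Szemer\'edi theorem over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuca's upper bounds for subsets of $\FF_p$ that avoid the progression
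$$x,\ x+y,\ \dots,\ x+(m-1)y,\ x+y^m,\ \dots,\ x+y^{m+k-1},$$
and of the general counting theorem, with power-saving error, from which they follow. The counting theorem is derived from the basic properties of Gowers norms alone. The main simplification is a lemma on families of functions closed under differencing, which takes the place of the degree lowering argument. Peluse's theorem on linearly independent polynomials, an input to the original proof, comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Bergelson and Leibman \cite{BL96}, dense sets of integers contain every pattern $x, x+P_1(y),\dots,x+P_n(y)$ given by integer polynomials that vanish at $0$. Over finite fields, Peluse \cite{Pel19} obtained power-saving bounds when the polynomials are linearly independent. Kuca \cite{Kuc19} then treated patterns in which such polynomials are attached to an arithmetic progression. The purpose of this paper is to give a simpler proof of his main result, whose model case is the following.

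\begin{theorem}[Kuca]\label{special}
Let $m,k\geq 1$ and let $p$ be a large prime. If $A\subset\FF_p$ contains no progression
$$x,\ x+y,\ \dots,\ x+(m-1)y,\ x+y^m,\ \dots,\ x+y^{m+k-1}$$
with $y\neq0$, then
\[
|A|\ll_{m,k}\begin{cases}
p^{1-c}, & m=1,2,\\
p(\log\log p)^4/\log p, & m=3,\\
p(\log p)^{-c}, & m=4,\\
p(\log\log p)^{-c}, & m>4.
\end{cases}
\]
The exponent $c>0$ depends only on $k$ for $m\leq 2$, is absolute for $m=4$, and can be taken to be $2^{-2^{m+9}}$ for $m>4$.
\end{theorem}

The monomials can be replaced by more general polynomials. Call $P_m,\dots,P_{m+k-1}\in\ZZ[y]$ \emph{admissible} if each of their nontrivial linear combinations has degree at least $m$. Write $r_m(q)$ for the largest size of a subset of $\FF_q$ with no nontrivial $m$-term arithmetic progression.

\begin{theorem}[Kuca]\label{general}
Let $m\geq3$, $k\geq1$, and let $P_m,\dots,P_{m+k-1}$ be admissible. There is $c>0$, depending only on these data, with the following property. Let $s_m:[p_0,\infty)\to(0,1]$ be any nonincreasing function such that $r_m(q)\leq q\,s_m(q)$ for all primes $q\geq p_0$. If $A\subset\FF_p$ contains no progression
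\begin{equation}\label{pattern}
x,\ x+y,\ \dots,\ x+(m-1)y,\ x+P_m(y),\ \dots,\ x+P_{m+k-1}(y)
\end{equation}
with $y\ne0$, then $|A|\leq 4p\,s_m(cp^c)$ whenever the right-hand side is defined.
\end{theorem}

Both theorems follow quickly from an asymptotic formula for the number of progressions \eqref{pattern}. Put
$$\Lambda_m(f_0,\dots,f_{m-1})=\EE_{x,y\in\FF_p}\prod_{j=0}^{m-1}f_j(x+jy).$$

\begin{theorem}[Kuca's counting theorem]\label{counting}
Let $m,k\geq1$ and let $P_m,\dots,P_{m+k-1}$ be admissible and of degree at most $d$. For all $f_0,\dots,f_{m+k-1}:\FF_p\to\CC$ bounded by $1$ in absolute value,
\begin{equation}\label{count}
\begin{split}
&\EE_{x,y\in\FF_p}\prod_{j=0}^{m-1}f_j(x+jy)\prod_{j=m}^{m+k-1}f_j(x+P_j(y))\\
&\qquad=\Lambda_m(f_0,\dots,f_{m-1})\prod_{j=m}^{m+k-1}\EE f_j+O(p^{-c}).
\end{split}
\end{equation}
Here $c>0$ depends only on $m,k,d$, and the implied constant only on $m,k$ and the polynomials.
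\end{theorem}

Our proof starts from the case where $f_m,\dots,f_{m+k-1}$ are characters and frees these functions one at a time. At each step we must show that a dual function $D_F(x)=\EE_yF(x,y)$ is nearly constant, knowing that its nontrivial Fourier coefficients are small. The point is that we know this for a whole family of functions $F$, and that the family is closed under multiplicative derivatives in $x$. For any such family, if all the $D_F$ are close to constants in the $U^s$ norm for some $s\geq2$, then they are all close to constants in the $U^{s+1}$ norm. This is Lemma \ref{dual}, and its proof takes half a page.

\subsection{Known results}

The proof of Theorem \ref{counting} in \cite{Kuc19} is an induction on $(m,k)$, with a separate argument for $k=1$ and an inner induction on the number of characters. It quotes three results from \cite{Pel19}: Peluse's theorem itself, a Gowers norm estimate obtained by PET induction, and a Hahn--Banach decomposition. Its longest part is a degree lowering argument in the form due to Peluse and Prendiville \cite{PP19}, which has three stages:
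\begin{enumerate}
\item a large Fourier coefficient is selected for many $(s-2)$-fold derivatives of $D_F$;
\item all $s-2$ derivatives are moved inside the average over $y$ by repeated use of the Cauchy--Schwarz inequality (the \emph{dual--difference interchange});
\item the selected frequencies are shown to have low rank on a large set, and are removed by a second series of Cauchy--Schwarz steps.
\end{enumerate}

It has since become standard to avoid the Hahn--Banach theorem by inserting the dual function into the counting operator; see \cite{Pre20}, \cite[Section 3.1]{Pel23}, and \cite{Man21}, where this is called stashing. The interchange, on the other hand, is present in the streamlined accounts \cite{Pre20,Kuc23} and in the most recent applications. These include \cite{HS26} and the integer version of the case $x,x+y,x+2y,x+y^3$ in \cite{BGS26}. The argument closest to ours is that of Frantzikinakis and Kuca \cite{FK22} in ergodic theory. They test derivatives against averages over cubes instead of characters, as we do, but they keep versions of stages (2) and (3).

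Lemma \ref{dual} replaces all three stages, and we have not seen it elsewhere. Because it inducts upwards on $s$ for the whole family at once, only one derivative has to pass inside the average over $y$. This costs one application of the Cauchy--Schwarz inequality, and no frequencies are ever selected.

The other ideas that we use are known. The induction on the number of characters and the use of dual functions come from \cite{Pel19} and appear in \cite{Kuc19}. Our identity \eqref{stash} is a form of stashing, and Lemma \ref{varnavides} is the averaging argument of Varnavides \cite{Var59}. Lemma \ref{PET} is the PET induction of Bergelson \cite{Ber87}, in the quantitative form of \cite{Pre17,Pel19}. We prove it in full, arranging the argument as an ordinary induction on the degree.

\subsection{Notation and conventions}

The letters $p$ and $q$ denote primes. Averages $\EE$ run over $\FF_p$, or a power of it that is clear from the context, and $\EE f=\EE_xf(x)$. A function is \emph{$1$-bounded} if $|f|\leq1$ everywhere. We write $\C$ for complex conjugation, $e_p(x)=e^{2\pi ix/p}$, and $\Delta_tf(x)=f(x+t)\overline{f(x)}$. The constant $c>0$ may change from line to line. Neither $c$ nor the constants implied by $\ll$ and $O(\cdot)$ depend on $p$ or on the functions involved.

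\section{Basic tools from additive combinatorics}

\subsection{Gowers norms and the Fourier transform}

For $s\geq1$ and $f:\FF_p\to\CC$, let
$$\|f\|_{U^s}^{2^s}=\EE_{x\in\FF_p,\,\hh\in\FF_p^s}\prod_{\ww\in\{0,1\}^s}\C^{|\ww|}f(x+\ww\cdot\hh).$$
We use the following textbook facts \cite[Section 11.1]{TV06}. The $U^s$ are seminorms, are invariant under translation and conjugation, and are nondecreasing in $s$. They satisfy the Gowers--Cauchy--Schwarz inequality
\begin{equation}\label{GCS}
\Big|\EE_{x,\hh}\prod_{\ww\in\{0,1\}^s}\C^{|\ww|}f_\ww(x+\ww\cdot\hh)\Big|\leq\prod_{\ww\in\{0,1\}^s}\|f_\ww\|_{U^s}.
\end{equation}
Since $\|f\|_{U^{s+1}}^{2^{s+1}}=\EE_t\|\Delta_tf\|_{U^s}^{2^s}$, H\"older's inequality gives
\begin{equation}\label{recursion}
\EE_t\|\Delta_tf\|_{U^s}\leq\|f\|_{U^{s+1}}^2.
\end{equation}
With $\widehat f(a)=\EE_xf(x)e_p(ax)$, Parseval's identity gives
\begin{equation}\label{U2}
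\|f-\EE f\|_{U^2}^4=\sum_{a\neq0}|\widehat f(a)|^4\leq\max_{a\neq0}|\widehat f(a)|^2
\end{equation}
for $1$-bounded $f$. Finally, if $R\in\FF_p[y]$ has leading term $ay^\ell$ with $1\leq\ell<p$, then
\begin{equation}\label{Weyl}
\|e_p(R)\|_{U^\ell}^{2^\ell}=\EE_{\hh}\,e_p(\ell!\,a\,h_1\cdots h_\ell)\leq\ell/p,
\end{equation}
because the average over $h_1$ vanishes unless one of $h_2,\dots,h_\ell$ is zero.

\begin{lemma}[Generalized von Neumann theorem]\label{vN}
Let $s\geq1$, let $L_0,\dots,L_s$ be pairwise linearly independent linear forms on $\FF_p^2$, and let $f_0,\dots,f_s$ be $1$-bounded. Then
$$\Big|\EE_{z\in\FF_p^2}\prod_{j=0}^sf_j(L_j(z))\Big|\leq\|f_0\|_{U^s}.$$
\end{lemma}

\begin{proof}
We recall the standard proof. For $s=1$ the average equals $\EE f_0\,\EE f_1$. For $s>1$, choose $v$ with $L_s(v)=0$ and $L_0(v)=1$. The factor $f_s(L_s(z))$ is constant on lines in the direction $v$. By the Cauchy--Schwarz inequality, induction and \eqref{recursion}, the square of the left-hand side is at most
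\[
\EE_t\EE_z\prod_{j=0}^{s-1}\Delta_{tL_j(v)}f_j(L_j(z))\leq\EE_t\|\Delta_tf_0\|_{U^{s-1}}\leq\|f_0\|_{U^s}^2.\qedhere
\]
\end{proof}

\subsection{Counting arithmetic progressions}

We abbreviate $\Lambda_m(1_A,\dots,1_A)$ to $\Lambda_m(1_A)$.

\begin{lemma}[Varnavides averaging]\label{varnavides}
Let $m\geq3$ and let $q\leq p$ be an odd prime. If $A\subset\FF_p$ has density $\alpha\geq4r_m(q)/q$, then $\Lambda_m(1_A)\geq q^{-2}$.
\end{lemma}

\begin{proof}
Let $I=\{0,1,\dots,(q-1)/2\}$. For $i,i',i''\in I$ we have $|i-2i'+i''|<q$, so a progression modulo $q$ inside $I$ is a progression of integers. Hence every $S\subset I$ contains at least $|S|-r_m(q)$ increasing $m$-term progressions: deleting one point from each leaves at most $r_m(q)$ points.

Take $S=\{i\in I:u+iv\in A\}$ with $(u,v)\in\FF_p^2$ uniformly random. Then $\EE|S|\geq\alpha q/2\geq 2r_m(q)$, so the expected number of progressions in $S$ is at least $r_m(q)\geq1$. On the other hand, $I$ contains at most $q^2$ progressions $a,a+b,\dots,a+(m-1)b$ with $b>0$. Each lies in $S$ with probability $\Lambda_m(1_A)$, because $(u+av,bv)$ is uniform on $\FF_p^2$.
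\end{proof}

\section{Deriving the upper bounds in Theorems \ref{special} and \ref{general}}

Suppose that $A\subset\FF_p$ has density $\alpha$ and contains no progression \eqref{pattern} with $y\neq0$. When every $f_j$ is $1_A$, the left-hand side of \eqref{count} is at most $1/p$. Theorem \ref{counting} therefore gives constants $C_0,c_0>0$ with
\begin{equation}\label{few}
\alpha^k\Lambda_m(1_A)\leq C_0p^{-c_0}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $0<c\leq1/2$ so small that $(k+2)c\leq c_0$ and $C_0(2c)^{k+2}<1$. Assume that $cp^c\geq p_0$, and let $q$ be the least prime with $q\geq cp^c$. It suffices to show that $\alpha\leq4s_m(q)$.

If this fails, then $\alpha>4r_m(q)/q\geq4/q$. In particular $q\geq5$, so $q\leq2cp^c\leq p$ by Bertrand's postulate. Lemma \ref{varnavides} now gives
$$\alpha^k\Lambda_m(1_A)\geq q^{-k-2}\geq(2cp^c)^{-k-2}>C_0p^{-c_0},$$
contradicting \eqref{few}.
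\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
The polynomials $P_j(y)=y^j$ are admissible. For $m\leq2$ we have $\Lambda_m(1_A)=\alpha^m$, and \eqref{few} gives the result.

For $m\geq 3$ we use the known bounds in Szemer\'edi's theorem. A subset of $\{1,\dots,N\}$ with no nontrivial $m$-term progression has density $O((\log\log N)^4/\log N)$ for $m=3$ \cite{Blo16}, $O((\log N)^{-c})$ for $m=4$ \cite{GT17}, and $O((\log\log N)^{-c})$ with $c=2^{-2^{m+9}}$ for $m>4$ \cite{Gow01}. For large $N$ each of these bounds is a valid choice of $s_m(N)$ in Theorem \ref{general}. Each changes by at most a constant factor when $N=p$ is replaced by a fixed multiple of a fixed positive power of $p$.
\end{proof}

\section{Proof of Theorem \ref{counting}}\label{main}

Admissibility says that the matrix formed by the coefficients of $y^m,\dots,y^d$ in $P_m,\dots,P_{m+k-1}$ has a nonzero $k\times k$ minor. By enlarging the implied constant in \eqref{count}, we may assume that $p>d$ and that $p$ does not divide this minor. The polynomials are then admissible over $\FF_p$.

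Set $P_j(y)=jy$ for $0\leq j<m$, so that the left-hand side of \eqref{count} is
$$\Lambda(f_0,\dots,f_{m+k-1})=\EE_{x,y}\prod_{j=0}^{m+k-1}f_j(x+P_j(y)).$$
A \emph{linear phase} is a function $x\mapsto e_p(ax+b)$ with $a,b\in\FF_p$. For $m\leq r\leq m+k$, let $\SSS(r)$ be the statement that \eqref{count} holds for all $1$-bounded $f_0,\dots,f_{m+k-1}$ such that $f_j$ is a linear phase for every $j\geq r$. We prove $\SSS(r)$ by induction on $r$. The last case, $\SSS(m+k)$, is the theorem.

\subsection{Proof of $\SSS(m)$}

Let $f_j(x)=e_p(a_jx+b_j)$ for $j\geq m$. If all the $a_j$ vanish, then \eqref{count} holds with no error. Otherwise its main term is zero, and $R=\sum_{j\geq m}a_jP_j$ has degree $\ell$ with $m\leq\ell\leq d$. Writing $\tilde f_0=f_0f_m\cdots f_{m+k-1}$, we have
$$\Lambda(f_0,\dots,f_{m+k-1})=\EE_{x,y}\,e_p(R(y))\tilde f_0(x)\prod_{j=1}^{m-1}f_j(x+jy).$$
Apply Lemma \ref{vN} to the forms $y,x,x+y,\dots,x+(m-1)y$. It bounds this average in absolute value by $\|e_p(R)\|_{U^m}\leq\|e_p(R)\|_{U^\ell}$, which is $O(p^{-c})$ by \eqref{Weyl}.

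\subsection{Proof of $\SSS(r+1)$ assuming $\SSS(r)$}\label{step}

We need two lemmas, both proved in Section \ref{proofs}.

\begin{lemma}[Uniformity of dual functions]\label{dual}
Let $\F$ be a nonempty family of $1$-bounded functions on $\FF_p^2$. Suppose that for all $F\in\F$ and $t\in\FF_p$, the function $\Delta_tF(x,y)=F(x+t,y)\overline{F(x,y)}$ also lies in $\F$. Put
$$D_F(x)=\EE_yF(x,y)\qquad\text{and}\qquad\eps_s=\sup_{F\in\F}\|D_F-\EE D_F\|_{U^s}.$$
Then $\eps_{s+1}^{2^{s+1}}\ll_s\eps_s$ for every $s\geq2$.
\end{lemma}

\begin{lemma}[PET induction]\label{PET}
For all $d,n\geq1$ there are $s\geq2$ and $c>0$ such that the following holds. If $p>d$, if $Q_1,\dots,Q_n\in\FF_p[y]$ are nonconstant and of degree at most $d$, and if $g,f_1,\dots,f_n$ are $1$-bounded, then
$$\Big|\EE_{x,y}\,g(x)\prod_{i=1}^nf_i(x+Q_i(y))\Big|\ll_{d,n}\|g\|_{U^s}^c+p^{-c}.$$
\end{lemma}

Let $m\leq r<m+k$ and assume $\SSS(r)$. Let $\F$ consist of all functions
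$$F(x,y)=\prod_{j\neq r}f_j(x+P_j(y)-P_r(y))$$
in which every $f_j$ is $1$-bounded and $f_j$ is a linear phase for $j>r$. Passing from $F$ to $\Delta_tF$ replaces each $f_j$ by $\Delta_tf_j$, so $\F$ satisfies the hypothesis of Lemma \ref{dual}. For any function $f_r$, a shift of $x$ gives
\begin{equation}\label{duality}
\Lambda(f_0,\dots,f_{m+k-1})=\EE_xD_F(x)f_r(x).
\end{equation}
Taking $f_r(x)=e_p(ax)$ and applying $\SSS(r)$, we find that, uniformly in $F\in\F$,
\begin{align}
\widehat{D_F}(a)&=O(p^{-c})\qquad\text{for }a\neq0,\label{nonzero}\\
\EE D_F&=\Lambda_m(f_0,\dots,f_{m-1})\prod_{j\geq m,\ j\neq r}\EE f_j+O(p^{-c}).\label{zero}
\end{align}
By \eqref{U2} and \eqref{nonzero} we have $\eps_2\ll p^{-c}$. Lemma \ref{dual} then gives $\eps_s\ll p^{-c}$ for each fixed $s$, with constants depending on $s$.

Now fix $F\in\F$ and put $g=D_F-\EE D_F$. Since $g$ has mean zero,
\begin{equation}\label{stash}
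\EE|g|^2=\EE_x\overline{g(x)}D_F(x)=\EE_{x,y}\,\overline{g(x)}\prod_{j\neq r}f_j(x+P_j(y)-P_r(y)).
\end{equation}
The polynomials $P_j-P_r$ are nonconstant by admissibility. Lemma \ref{PET}, applied to $\overline g/2$, therefore gives $\EE|g|^2\ll\eps_s^c+p^{-c}$ for some $s=s(m,k,d)$. Thus $\EE|g|\ll p^{-c}$, and for every $1$-bounded $f_r$ the identity \eqref{duality} becomes
$$\Lambda(f_0,\dots,f_{m+k-1})=\EE D_F\cdot\EE f_r+O(p^{-c}).$$
Together with \eqref{zero}, this is $\SSS(r+1)$.

\subsection{Proofs of Lemmas \ref{dual} and \ref{PET}}\label{proofs}

\begin{proof}[Proof of Lemma \ref{dual}]
For $u,v:\FF_p\to\CC$ and $\hh\in\FF_p^s$, write
$$v^*_\hh(x)=\prod_{\ww\in\{0,1\}^s\setminus\{0\}}\C^{|\ww|}v(x+\ww\cdot\hh),\qquad[u,v]=\EE_{x,\hh}\,u(x)v^*_\hh(x).$$
We claim that if $|u|,|v|\leq4$, then
\begin{equation}\label{bracket}
|[u,v]|\ll_s\|u-\EE u\|_{U^s}+\|v\|_{U^{s-1}}.
\end{equation}
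Indeed, $[u,v]=[u-\EE u,v]+(\EE u)[1,v]$, and the first term is covered by \eqref{GCS}. In $[1,v]$, fix $h_s$ and pair the vertices that differ only in the last coordinate. This leaves an average over $(s-1)$-dimensional cubes, with $\overline{v(\cdot+h_s)}$ at the vertex $0$ and $\overline{\Delta_{h_s}v}$ at the others. By \eqref{GCS} again, it is $O_s(\|v\|_{U^{s-1}})$.

Let $F\in\F$, $\mu=\EE D_F$ and $g=D_F-\mu$, so that $g(x)=\EE_y(F(x,y)-\mu)$. We apply the Cauchy--Schwarz inequality in $y$ and expand the square:
\begin{align*}
\|g\|_{U^{s+1}}^{2^{s+1}}=\EE_\hh\big|\EE_x\,g(x)g^*_\hh(x)\big|^2
&\leq\EE_{\hh,y}\big|\EE_x\,(F(x,y)-\mu)g^*_\hh(x)\big|^2\\
&=\EE_t\,[u_t,\Delta_tg].
\end{align*}
Here we used $\Delta_t(g^*_\hh)=(\Delta_tg)^*_\hh$, and
\begin{align*}
u_t(x)&=\EE_y\,(F(x+t,y)-\mu)\overline{(F(x,y)-\mu)}\\
&=D_{\Delta_tF}(x)-\overline\mu\,g(x+t)-\mu\,\overline{g(x)}-|\mu|^2.
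\end{align*}
Both $F$ and $\Delta_tF$ lie in $\F$, so $\|u_t-\EE u_t\|_{U^s}\leq3\eps_s$. By \eqref{bracket} and \eqref{recursion},
\[
\|g\|_{U^{s+1}}^{2^{s+1}}\ll_s\eps_s+\EE_t\|\Delta_tg\|_{U^{s-1}}\leq\eps_s+\|g\|_{U^s}^2\leq3\eps_s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{PET}]
Let $V_j$ be the space of polynomials in $\FF_p[y]$ of degree at most $j$ with zero constant term; thus $V_0=\{0\}$. Fix $g$. For $\Q\subset V_d\setminus\{0\}$, put
$$N(\Q)=\max\Big|\EE_{x,y}\,g(x)\prod_{Q\in\Q}f_Q(x+Q(y))\Big|,$$
where the maximum is over $1$-bounded functions $f_Q$. Constant terms can be absorbed by translating the functions, and repeated polynomials by multiplying the functions together. It therefore suffices to bound $N(\Q)$ when $|\Q|\leq n$. We do so by changing $\Q$, in a bounded number of moves, into a subset of $V_1$.

\smallskip
\emph{One move.} Choose a \emph{pivot} $B\in\Q\setminus V_1$. Put $\R=(\Q\cup\{0\})\setminus\{B\}$ and $f_0=g$, and let the other $f_Q$ attain the maximum. Shift $x$ by $-B(y)$, remove $f_B(x)$ by the Cauchy--Schwarz inequality in $x$, and shift back. This gives
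$$N(\Q)^2\leq\EE_h\EE_{x,y}\prod_{Q\in\R}f_Q(x+Q(y))\,\overline{f_Q\big(x+Q^{(h)}(y)+(Q-B)(h)\big)},$$
where
$$Q^{(h)}(y)=B(y)+(Q-B)(y+h)-(Q-B)(h)\in V_d.$$

For each $Q\in\R$ there is at most one $h$ with $Q^{(h)}=0$. Indeed, if $\deg(Q-B)=1$, then $Q^{(h)}=Q$, and $Q\neq 0$ because $B\notin V_1$. If $\deg(Q-B)=\ell\geq2$, then the coefficient of $y^{\ell-1}$ in $Q^{(h)}$ is a nonconstant affine function of $h$, because $p>d$. Discarding these values of $h$ and choosing the best remaining one, we obtain
\begin{equation}\label{move}
N(\Q)^2\leq N(\Q')+|\Q|/p,\qquad\Q'=(\Q\setminus\{B\})\cup\{Q^{(h)}:Q\in\R\}.
\end{equation}
(If no $h$ remains, the inequality holds with $\Q'=\varnothing$.) The move replaces $\Q$ by $\Q'$, and it at most doubles the size of the set.

Call a subset of $V_d$ \emph{occupied} if it meets $\Q\cup\{0\}$. The polynomials $Q^{(h)}-B$ and $Q-B$ have the same leading term, which has two consequences.
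\begin{itemize}
\item[(a)] The pivot does not belong to $\Q'$.
\item[(b)] If the pivot lies in a coset $K$ of $V_j$, where $j\geq 1$, then no unoccupied coset of $V_{j-1}$ inside $K$ becomes occupied. For if $Q^{(h)}\in K$, then $\deg(Q-B)\leq j$, and so $Q^{(h)}-Q\in V_{j-1}$.
\end{itemize}

\smallskip
\emph{Termination.} We show by induction on $j$ that every coset $K$ of $V_j$ can be \emph{cleared}, meaning that a sequence of moves with pivots in $K$, of length bounded in terms of $j$ and $|\Q|$, achieves $\Q\cap K\subset V_1$.

For $j=0$, at most one move is needed, by (a). Let $j\geq1$. If $K=V_1$, there is nothing to do. Otherwise consider the occupied cosets of $V_{j-1}$ inside $K$, other than $V_{j-1}$ itself. There are at most $|\Q|$ of them, and none meets $V_1$. Clear them one after another, and then, if $K=V_j$, clear $V_{j-1}$. By (b), a coset of $V_{j-1}$ inside $K$ that is unoccupied at some stage stays unoccupied, so this clears $K$. We have used the induction hypothesis at most $|\Q|+1$ times, each time for a set whose size is bounded in terms of $j$ and the initial $|\Q|$. This completes the induction.

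Clearing $K=V_d$ takes at most $T=T(d,n)$ moves and ends with a set $\Q^*\subset V_1\setminus\{0\}$ of size at most $s=2^Tn$. We may assume that $T\geq1$. Iterating \eqref{move} and applying Lemma \ref{vN}, we conclude that
\[
N(\Q)^{2^T}\leq N(\Q^*)+O_{d,n}(1/p)\leq\|g\|_{U^s}+O_{d,n}(1/p).\qedhere
\]
\end{proof}

\section{Further discussion}

The case $m=1$ of Theorem \ref{counting} is Peluse's theorem over $\FF_p$, so Section \ref{main} also gives a complete proof of that result. The same proof works over any finite field $\FF$ whose characteristic $p$ is large in terms of the polynomials. One composes $e_p$ with the trace, and the error terms become $O(|\FF|^{-c})$.

Section \ref{step} used only that the differences $P_j-P_r$ are nonconstant. Hence, for any progression whose polynomials have nonconstant differences, a given set of terms splits off from the count as in \eqref{count} as soon as it does so for linear phases. This is a finite field counterpart of the joint ergodicity criterion of Frantzikinakis \cite{Fra23}.

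Finally, Theorem 1 of \cite{Kuc19} describes the exponent $c$ as depending on $m$ alone. That is what we obtain for $m\geq3$, but for $m\leq2$ it must also depend on $k$. To see this, keep each element of $\FF_p$ independently with probability $\alpha$. The expected number of progressions with $y\neq0$ is at most $\alpha^{m+k}p^2+O_k(\alpha^2p)$, where the second term accounts for the boundedly many $y$ for which two terms coincide. Take $\alpha$ to be a small multiple of $p^{-1/(m+k-1)}$ and delete a point from each progression. This leaves a progression-free set of expected size $\gg_k p^{1-1/(m+k-1)}$.

\end{document}
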